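\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,enumerate,amssymb,amsthm}

\title{Abelian B-groups which are not elementary abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\U{\mathcal{U}}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\soc}{Soc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{Ann}

\begin{document}

\maketitle

\begin{abstract}
A finite group is called a B-group if every primitive permutation group containing it as a regular subgroup is $2$-transitive. We prove that an abelian group which is not elementary abelian is a B-group if and only if it is not a direct product of two or more subgroups of equal order. This gives the correct form of a conjecture of Burnside and solves a problem of Wildon.
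\end{abstract}

\section{Introduction}

All groups below are finite, $p$ is a prime, and $\Z_n$ is the cyclic group of order $n$. A group $A$ is a \emph{B-group} if every primitive permutation group with a regular subgroup isomorphic to $A$ is $2$-transitive. We call $A$ \emph{factorizable} if it is the direct product of $l\ge 2$ subgroups of a common order $m\ge 3$. Such a group acts regularly on the vertices of the Hamming graph $H(l,m)$, whose automorphism group $\sym(m)\wr\sym(l)$ is primitive but not $2$-transitive. Hence a factorizable group is never a B-group (see \cite[Theorem~25.7]{Wie}). We say that a permutation group \emph{preserves a product structure} if it preserves a graph on its point set which is isomorphic to $H(l,m)$ for some $l\ge 2$ and $m\ge 3$.

Burnside conjectured in \cite[\S252]{B11}, and claimed to prove in \cite{B21}, that every abelian group which is not elementary abelian is a B-group. The factorizable groups refute this, as D.~Manning pointed out \cite{Man}. On the positive side, Schur \cite{Sch} proved that cyclic groups of composite order are B-groups. Wielandt extended this to abelian groups of composite order with a nontrivial cyclic Sylow subgroup \cite[Theorem~25.4]{Wie}, Kochend\"orffer \cite{Koc} treated $\Z_{p^a}\times\Z_{p^b}$ with $a>b\ge 1$, and Bercov \cite{Ber} found further families. A detailed history is given in \cite{Wil}. Using the classification of finite simple groups, Li described the primitive groups with a regular abelian subgroup, and \cite[Theorem~1.1]{Li} has the following consequence.

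\begin{thm}[Li \cite{Li}]\label{Li}
An abelian group whose order is not a prime power is a B-group if and only if it is not factorizable.
\end{thm}

Li's list contains every primitive affine group, and so it does not settle the case of prime power order. The difficulty is that an affine group may have regular abelian subgroups other than its translation group. For instance, the groups $\Z_4^s\times\Z_2^{2r}$ occur in this way in affine groups which are not $2$-transitive (see \cite[Section~7]{Wil}). Wildon \cite[Problem~7.7]{Wil} asked for a classification of the non-elementary abelian B-groups of prime power order, singled out the groups $\Z_4^s\times\Z_2^{2r+1}$ as an undecided case, and gave computational results for small orders. More recently, Herbig \cite{Her} determined the B-groups of order $p^4$.

In this paper we solve Wildon's problem. Combined with Theorem~\ref{Li}, the solution shows that the factorizable groups are the only counterexamples to Burnside's conjecture.

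\begin{thm}\label{T-main}
Let $A$ be a finite abelian group which is not elementary abelian. Then $A$ is a B-group if and only if it is not factorizable.
\end{thm}

For example, if $d$ is a prime, then every abelian group of order $p^d$ other than $\Z_p^d$ is a B-group. The elementary abelian groups are discussed in Remark~\ref{R2}.

Our plan is the one by which Kov\'acs, Kutnar, Ruff and Sz\H onyi \cite{KKRS} determined the integral automorphisms of finite affine spaces. They show that an unknown primitive overgroup is affine by means of the O'Nan--Scott theorem and a theorem of Guralnick, locate its point stabilizer in a classification of linear groups, and finish with the geometry of an invariant cone. The classification used in \cite{KKRS} is that of the affine groups of rank $3$. We have no bound on the rank, and we use instead the classification of failure-of-factorization modules, which applies as soon as there is a second regular abelian subgroup.

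\section{Proof of Theorem~\ref{T-main}}

Almost all of the work goes into the following statement. It shows in particular that, when $p$ is odd, the groups in question have at most one regular abelian subgroup.

\begin{thm}\label{T-key}
Let $G$ be a primitive group of degree $p^d$ which is not $2$-transitive and does not preserve a product structure, and let $A$ be a regular abelian subgroup of $G$. Then $G$ is affine. If $A\ne\soc(G),$ then $p=2,$ and either $A$ is elementary abelian, or $d$ is even and $A$ has exponent $4$.
\end{thm}

Let us first deduce Theorem~\ref{T-main}. By Theorem~\ref{Li} and the first paragraph of the introduction, we only have to show that $A$ is factorizable if it has order $p^d,$ is not elementary abelian, and is regular in a primitive group $G$ which is not $2$-transitive. If $G$ preserves a product structure, this is Lemma~\ref{L1} below. Otherwise, by Theorem~\ref{T-key}, $p=2,$ $d$ is even and $A\cong\Z_4^s\times\Z_2^{2r}$. Thus $A$ is a direct product of $d/2$ groups of order $4$. Primitive groups of degree $4$ are $2$-transitive, so $d/2\ge 2$ and $A$ is factorizable.
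\medskip

The proof of Theorem~\ref{T-key} relies on the FF-module theorem. Let $V$ be a finite vector space over $\F_p$. An elementary abelian $p$-subgroup $X$ of $\gl(V)$ is a \emph{best offender} if
$$
|Y|\,|C_V(Y)|\le |X|\,|C_V(X)| \quad\text{for all } Y\le X,
$$
where $C_V(Y)$ is the space of vectors fixed by $Y$. The result below is \cite[Theorem~2]{MS}, with the cases regrouped and some restrictions on the parameters omitted. It depends on the classification of finite simple groups.

\begin{thm}[Meierfrankenfeld and Stellmacher \cite{MS}]\label{FF}
Let $1\ne J\le\gl(V)$ be irreducible and generated by best offenders. Then $J$ is the group induced on $V$ in one of the following actions, where $q$ is a power of $p$.
\begin{enumerate}[(F1)]
\item $\mathrm{SL}(n,q)$ or $\mathrm{Sp}(2n,q)$ on the natural module; or $p=2,$ and $G_2(q)$ on $\F_q^6$ or $\alt(7)$ on $\F_2^4$.
\item $\mathrm{SU}(n,q),$ $\Omega^\varepsilon(n,q)$ or, for $p=2,$ $\mathrm{O}^\varepsilon(n,q)$ on the natural module; or $\mathrm{Spin}(7,q)$ on the spin module $\F_q^8$.
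\item $p=2,$ and $\alt(n)$ or $\sym(n)$ on the fully deleted permutation module.
\item $p=2,$ and $3.\alt(6)$ on $\F_4^3$.
\item $\mathrm{SL}(n,q),$ $n\ge 5,$ on the exterior square of the natural module; or $\mathrm{Spin}^+(10,q)$ on a half-spin module $\F_q^{16}$.
\end{enumerate}
\end{thm}

The first two lemmas reduce the problem to primitive linear groups. They are essentially contained in \cite{Li}, but for our purposes short direct proofs are available.

\begin{lem}\label{L1}
An abelian group $A$ which acts regularly on the vertices of $H(l,m),$ where $l\ge 2$ and $m\ge 3,$ is factorizable.
\end{lem}
\begin{proof}
Identify the vertices with the elements of $A,$ written additively. Each edge lies in a unique maximal clique, and this clique contains all common neighbours of the two ends. Let $C_1,\ldots,C_l$ be the maximal cliques through $0$; each has $m$ vertices. Given $0\ne s\in C_i,$ choose $t\in C_i\setminus\{0,s\}$. Then $s+t$ is adjacent to both $s$ and $t,$ so it lies in $C_i$. The maximal cliques $C_i+s$ and $C_i$ share the vertices $s$ and $s+t,$ and therefore coincide. Hence $C_i$ is a subgroup. The graph is connected, so $A=C_1+\cdots+C_l,$ and the sum is direct because $|A|=m^l$.
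\end{proof}

From now on $G$ and $A$ are as in Theorem~\ref{T-key}.

\begin{lem}\label{L2}
The group $G$ is affine, and its point stabilizer is a primitive linear group over $\F_p$.
\end{lem}
\begin{proof}
We apply the O'Nan--Scott theorem \cite[Theorem~4.1A]{DM} as in \cite[Lemma~2]{KKRS}. The order of a nonabelian simple group is not a prime power, which rules out a regular nonabelian socle and the diagonal type. The product type is excluded by hypothesis.

Suppose that $G$ is almost simple. By Guralnick \cite[Corollary~2]{Gur}, a nonabelian simple transitive group of prime power degree is $2$-transitive, except for $\mathrm{PSU}(4,2)$ of degree $27,$ whose nontrivial subdegrees are $10$ and $16$. So $G$ has these subdegrees too. Its orbital graph of valency $10$ is connected and strongly regular, and $10(9-\lambda)=16\mu$ forces $\mu=5$. View it as a Cayley graph of $A$ with connection set $S$. If $z\notin S\cup\{0\},$ then $s\mapsto z-s$ is an involution on the five common neighbours of $0$ and $z$. It has a fixed point, so $z=2s$ for some $s\in S$. But there are $16$ choices for $z$ and only $10$ for $s,$ a contradiction.

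Thus $G$ acts on $V=\F_p^d,$ contains the translations, and the stabilizer $H$ of $0$ is an irreducible subgroup of $\gl(V)$. Suppose that $H$ permutes the summands of a decomposition $V=V_1\oplus\cdots\oplus V_l$ with $l\ge 2$. Then $G$ preserves a graph $H(l,|V_1|),$ and so $|V_1|=2$. In this case $H$ permutes a basis and fixes the sum of its members, contrary to irreducibility.
\end{proof}

We keep the notation $V$ and $H,$ and we assume for the rest of the proof that $A$ is not the translation group $\soc(G)$. Then $d\ge 2,$ and $|V|>4$ since $G$ is not $2$-transitive. Maps are written on the left.

Following Caranti, Dalla Volta and Sala \cite{CDS}, we turn $V$ into an algebra. For $x\in V,$ let $a_x$ be the element of $A$ which takes $0$ to $x,$ and let $u_x\in H$ be its linear part. Put $m_x=u_x-1$ and $xy=m_x(y),$ so that
$$
u_x(y)=y+xy \quad\text{and}\quad a_x(y)=x+y+xy.
$$
From $a_xa_y(0)=a_ya_x(0)$ we get $xy=yx,$ and so the product is bilinear. Comparing linear parts in $a_xa_y=a_{x+y+xy}$ gives $m_xm_y=m_{xy},$ so the product is associative. The set
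$$
L=\{u_x : x\in V\}
$$
is an abelian $p$-subgroup of $H,$ and hence the algebra $V$ is nilpotent. Our assumption on $A$ says that $V^2\ne 0$. Writing $\ann(V)=\{x : xV=0\},$ we have
\begin{equation}\label{basic}
a_x^p=a_{x^p},\qquad C_V(L)=\ann(V)\ne 0,\qquad |L|=|V:\ann(V)|.
\end{equation}
Note also that the $L$-orbit of a vector $y$ is the affine subspace $y+yV$.

\begin{lem}\label{L3}
Let $F\subseteq\End(V)$ be a field which contains the identity map and is normalized by $L$.
\begin{enumerate}[(i)]
\item The product on $V$ is $F$-bilinear.
\item There is no decomposition $V=W\otimes_F U$ with $\dim W\ge 2$ and $\dim U\ge 2$ such that $L\le\gl(W)\otimes\gl(U)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $F=\F_p(\lambda),$ and define $\delta_x\in F$ by $u_x\lambda u_x^{-1}=\lambda+\delta_x$. Then
$$
m_x\lambda-\lambda m_x=\delta_xu_x .
$$
The left side is additive in $x$. Evaluating at a nonzero vector of $\ann(V),$ we see that $\delta_x$ is additive in $x$. Therefore so is $\delta_xm_x,$ which means that
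$$
\delta_xm_{x'}+\delta_{x'}m_x=0 \quad\text{for all } x,x'\in V.
$$
Suppose that $\delta_x\ne 0$ for some $x$. Then $\delta_{x'}=0$ implies $u_{x'}=1,$ so $L$ acts faithfully on $F$ by conjugation. Let $k=|L|\ge 2$. We have $|V|\ge|F|\ge p^k,$ and Galois descent gives $|C_V(L)|=|V|^{1/k}$. By \eqref{basic},
$$
k=|V|^{1-1/k}\ge p^{k-1}.
$$
This forces $p=k=2$ and $|V|=4,$ a contradiction. So each $m_x$ is $F$-linear, and (i) follows by commutativity.

(ii) Assume that there is such a decomposition, and identify $\End_F(V)$ with $\End_F(W)\otimes\End_F(U)$. Every element of $L$ has tensor rank $1$.

Suppose first that $u_x=g\otimes h$ for some $x,$ where neither $g$ nor $h$ is a scalar. By (i), $u_{tx}=(1-t)(1\otimes 1)+t(g\otimes h)$ for $t\in F$. This has tensor rank $2$ unless $t\in\{0,1\}$. Hence $F=\F_2,$ and $g$ and $h$ are unipotent. For any $x'\in V,$
\begin{equation}\label{tensor}
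u_{x'}+u_{x+x'}=1\otimes 1+g\otimes h.
\end{equation}
The right side has tensor rank $2,$ so the factors of both summands on the left lie in the spans of $\{1,g\}$ and $\{1,h\},$ respectively. As $1+g$ and $1+h$ are singular, both summands are among the linearly independent tensors $1\otimes 1,$ $g\otimes 1,$ $1\otimes h,$ $g\otimes h$. Now \eqref{tensor} gives $u_{x'}\in\{1,u_x\}$. Thus $|L|=2,$ and by \eqref{basic} the image of $m_x$ contains only one nonzero vector. Choose $w,w'\in W$ and $v\in U$ with $gw=w\ne 0,$ $gw'\ne w'$ and $hv\ne v$. Then the image of $m_x$ contains $w\otimes(hv-v)$ and $gw'\otimes hv-w'\otimes v,$ which have tensor ranks $1$ and $2$. This is a contradiction.

Consequently $L$ lies in the union of the groups $\gl(W)\otimes 1$ and $1\otimes\gl(U),$ and hence in one of them, say the first. Let $e_1,\ldots,e_b$ be a basis of $U$. The subspaces $V_i=W\otimes e_i$ are $L$-invariant, so they are ideals, and $V_iV_j\subseteq V_i\cap V_j=0$ for $i\ne j$. For $x\in V_i,$ the map $u_x=g\otimes 1$ is therefore trivial on $V_j,$ whence $g=1$. This gives $V^2=0,$ a contradiction.
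\end{proof}

Let $J$ be the subgroup of $H$ generated by all best offenders contained in $H$. It is normal in $H$. That large abelian subgroups produce offenders is a standard idea of local group theory, going back to Thompson; the next lemma puts it to use.

\begin{lem}\label{L4}
The group $J$ is nontrivial and irreducible on $V$.
\end{lem}
\begin{proof}
Let $k\ge 2$ be the largest integer with $V^k\ne 0,$ and choose a product $c$ of $k-2$ elements of $V$ such that $cV^2\ne 0$. (For $k=2$ read $c=1$.) Since $c^2V^3\subseteq V^{2k-1}=0,$ the map $x\mapsto u_{cx}$ is a homomorphism from $(V,+)$ onto an elementary abelian subgroup $X$ of $L$. Its kernel is $\{x : cxV=0\},$ which is a proper subspace and equals $C_V(X)$. Hence $X\ne 1$ and $|X|\,|C_V(X)|=|V|$. Among the nontrivial subgroups $Y$ of $X,$ take one with $|Y|\,|C_V(Y)|$ maximal. This value is at least $|V|,$ so $Y$ is a best offender, and $J\ne 1$.

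By Lemma~\ref{L2} and Clifford's theorem, $V$ is a homogeneous $J$-module. Let $W$ be an irreducible submodule and $F=\End_J(W)$. Then $V=W\otimes_FU,$ with $J$ acting on the first factor. The field $F$ is the centre of $\End_J(V),$ so $H$ normalizes it, and $L$ is $F$-linear by Lemma~\ref{L3}(i). Moreover $L$ normalizes the $F$-span of $J,$ which is $\End_F(W)\otimes 1$. By the Skolem--Noether theorem, $L\le\gl(W)\otimes\gl(U)$. As $J$ contains nontrivial $p$-elements, $\dim_FW\ge 2$. Lemma~\ref{L3}(ii) now gives $\dim_FU=1$.
\end{proof}

Thus Theorem~\ref{FF} applies to $J$. Two more lemmas are needed to go through its list. A quadratic form is called nondegenerate here if its polar form is. For odd $p,$ the next proof is the familiar argument that the orthogonal Lie algebra has zero first prolongation.

\begin{lem}\label{L5}
Let $R$ be a subalgebra of $V,$ and let $Q:R\to\F_p$ be a nondegenerate quadratic form such that $Q(y+xy)=Q(y)$ for all $x,y\in R$. If $p$ is odd, then $R^2=0$. If $p=2,$ then $x^2y=0$ for all $x,y\in R$.
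\end{lem}
\begin{proof}
Let $B$ be the polar form of $Q$. The hypothesis says that
\begin{equation}\label{quad}
B(y,xy)+Q(xy)=0 \quad\text{for all } x,y\in R.
\end{equation}
Let $p$ be odd. Replacing $x$ by $-x$ shows that $B(y,xy)=0$. So the trilinear form $B(xy,z)$ is skew-symmetric in $y,z,$ while it is symmetric in $x,y$. Such a form is zero, and $R^2=0$.

Let $p=2$. Linearizing \eqref{quad} in $x$ gives $B(xy,x'y)=0$. By commutativity, this is the identity $B(xy,xz)=0$. Linearizing \eqref{quad} in $y$ now gives $B(xy,z)=B(y,xz)$. Hence $B(x^2y,z)=B(xy,xz)=0$ for all $z\in R,$ and so $x^2y=0$.
\end{proof}

\begin{lem}\label{L6}
If $J$ is as in {\rm (F5)}, then $p=2$ and $x^2=0$ for all $x\in V$.
\end{lem}
\begin{proof}
Let $F=\End_J(V)=\F_q$. By Lemma~\ref{L3}(i) the product is $F$-bilinear. Let $S$ be the cone of nonzero decomposable bivectors in the first case of (F5), and the cone of pure spinors in the second. It spans $V$. The fixed space of a Sylow $p$-subgroup of $J$ is a highest weight space, of dimension $1$ over $F,$ and so $S$ consists of the nonzero vectors fixed by some Sylow $p$-subgroup of $J$. In particular, $S$ is $H$-invariant.

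We claim that there is a family $\U$ of $F$-subspaces of $V$ with the following properties.
\begin{enumerate}[(a)]
\item Each $\Sigma\in\U$ has dimension $6$ or $8$ and carries a nondegenerate hyperbolic quadratic form $Q_\Sigma$ whose set of nonzero singular vectors is $S\cap\Sigma$.
\item If $y,z\in S,$ $\Sigma\in\U$ and $y-z\in\Sigma\setminus(S\cup\{0\}),$ then $y,z\in\Sigma$.
\item Any two vectors of $S$ lie in a common member of $\U$.
\item The members of $\U$ containing a given $y\in S$ intersect in $Fy$.
\end{enumerate}
\medskip

\noindent{\it Case 1.} $V=\Lambda^2W,$ where $W=F^n$ and $n\ge 5$.
\medskip

Let $\U$ consist of the spaces $\Lambda^2X$ with $X\le W$ and $\dim X=4$. In (a) we take the Klein quadric. In (b), the bivector $y-z$ has rank $4$ and support $X$. This support lies in the sum of the $2$-dimensional supports of $y$ and $z,$ so that sum is $X,$ and $y,z\in\Lambda^2X$. Property (c) is clear, and (d) holds because $n\ge 5$.
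\medskip

\noindent{\it Case 2.} $V$ is a half-spin module.
\medskip

Let $N$ be the natural $10$-dimensional orthogonal module, and write $v*s$ for the Clifford product of $v\in N$ and a spinor $s$. We use the following facts from \cite[Chapters~III and~IV]{Che}, which hold in every characteristic. The annihilator $M_y\le N$ of a pure spinor $y$ is a totally singular $5$-space, and the spinors annihilated by all of $M_y$ are the multiples of $y$. For $y,z\in S$ the dimension of $M_y\cap M_z$ is odd, and if it is at least $3,$ then $y-z\in S\cup\{0\}$. For a singular vector $v\ne 0,$ the space $\Sigma_v=\{s\in V : v*s=0\}$ is a half-spin module for the $8$-dimensional space $v^\perp/Fv,$ and by triality its pure spinors are the nonzero singular vectors of a hyperbolic form.

Let $\U$ consist of the spaces $\Sigma_v$. The facts just listed give (a), (c) and (d). In the situation of (b), with $\Sigma=\Sigma_v,$ put $s=v*y=v*z$. If $s\ne 0,$ then $s$ is pure and
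$$
M_s=Fv+(M_y\cap v^\perp)=Fv+(M_z\cap v^\perp).
$$
So $M_y$ and $M_z$ both contain a hyperplane of $M_s,$ and $\dim(M_y\cap M_z)\ge 3$. This contradicts $y-z\notin S\cup\{0\}$. Hence $s=0,$ and the claim is proved.
\medskip

Next we show that every $\Sigma\in\U$ is a subalgebra. Let $B$ be the polar form of $Q_\Sigma,$ and let $y,z\in S\cap\Sigma$ with $B(y,z)\ne 0$. The vectors $u_z(y)=y+yz$ and $u_y(z)=z+yz$ lie in $S,$ and their difference $y-z$ is a nonsingular vector of $\Sigma$. By (b), $yz\in\Sigma$. For fixed $y,$ the admissible vectors $z$ span $\Sigma$. Indeed, let $y,y'$ be a hyperbolic pair. For each $w\in\langle y,y'\rangle^\perp$ the vector $z_w=y'+w-Q_\Sigma(w)y$ is admissible, and $z_w+z_{w'}-z_{w+w'}-z_0=B(w,w')y$. So the span of the $z_w$ contains $y',$ $y$ and every $w$. Thus $y\Sigma\subseteq\Sigma,$ and since $S\cap\Sigma$ spans $\Sigma,$ we get $\Sigma^2\subseteq\Sigma$.

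Suppose that $p$ is odd. For $x\in\Sigma,$ the $F$-linear map $u_x$ preserves $\Sigma$ and the zero set of $Q_\Sigma$. So it multiplies $Q_\Sigma$ by a scalar, which is $1$ because $u_x$ is a $p$-element. Lemma~\ref{L5}, applied to the composite of $Q_\Sigma$ with the trace $F\to\F_p,$ gives $\Sigma^2=0$. By (c), $yz=0$ for all $y,z\in S,$ contradicting $V^2\ne 0$.

Hence $p=2$. For $y\in S,$ property (d) gives $y^2\in Fy,$ and then $y^2=0$ by nilpotency. Squaring is additive and $S$ spans $V,$ so $x^2=0$ for all $x\in V$.
\end{proof}

We can now finish the argument.

\begin{proof}[Proof of Theorem~\ref{T-key}]
By Lemma~\ref{L2} and \eqref{basic}, it suffices to show that $p=2$ and that one of the following holds:
\begin{equation}\label{goal}
\text{$x^2=0$ for all $x\in V$;}\qquad\text{or $d$ is even and $x^4=0$ for all $x\in V$.}
\end{equation}
By Lemma~\ref{L4}, $J$ is one of the groups in Theorem~\ref{FF}.

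The groups in (F1) are transitive on the nonzero vectors. They do not occur, since $G$ is not $2$-transitive.

Suppose that $J$ preserves a nonzero quadratic form $V\to\F_p$. The $p$-group $L$ acts on the $\F_p$-space of all $J$-invariant quadratic forms, so it fixes a nonzero form $Q$ in this space. The polar form of $Q$ is nonzero, for otherwise $p=2,$ $Q$ is linear, and its kernel is a $J$-invariant hyperplane. Its radical is $J$-invariant, so $Q$ is nondegenerate. Lemma~\ref{L5} with $R=V$ shows that $p=2$ and $x^3=0$ for all $x$. Also $d$ is even, as $V$ carries a nondegenerate alternating form. So \eqref{goal} holds.

This disposes of (F2). There we compose with the trace to $\F_p$ either the defining quadratic form, or $h(v,v)$ for the defining Hermitian form $h,$ or the form given by $\mathrm{Spin}(7,q)\le\Omega^+(8,q)$. It also disposes of (F3) when $n\not\equiv 2\pmod 4,$ because then half the Hamming weight, taken modulo $2,$ is an invariant quadratic form on $V$.

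Suppose that $J$ is in (F3) and $n\equiv 2\pmod 4$. Here $V$ is the space of vectors of even weight in $\F_2^n$ modulo the all-one vector, and $d=n-2$ is even. For $n=6$ the group $J$ is transitive on the nonzero vectors, so $n\ge 10$. The group $H$ normalizes $\alt(n),$ whose centralizer in $\gl(V)$ is trivial, and hence $H\le\sym(n)$. Assume that some $u\in L$ has a cycle of length at least $4$. As $n$ is not a power of $2,$ we can choose a point $i$ on this cycle and a point $j$ outside it. Let $y\in V$ be represented by $e_i+e_j$. The $L$-orbit of $y$ is an affine subspace, so it contains $y+u(y)+u^2(y)$. This vector has a representative of weight $4$ or $6,$ whereas the representatives of the vectors in the orbit have weight $2$ or $n-2\ge 8$. This contradiction shows that $u_{x^2}=u_x^2=1$ for all $x$. Thus $x^3=0,$ and \eqref{goal} holds.

Suppose that $J$ is in (F4). Then $d=6,$ and $H$ normalizes the field $\F_4$ spanned by the centre of $J$. By Lemma~\ref{L3}(i), $V$ is a nilpotent $\F_4$-algebra of dimension $3$. So $V^4=0,$ and \eqref{goal} holds.

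The last case, (F5), is Lemma~\ref{L6}. This proves Theorem~\ref{T-key}, and with it Theorem~\ref{T-main}.
\end{proof}

\begin{rem}\label{R1}
Both possibilities for $p=2$ in Theorem~\ref{T-key} occur.

Let $Q$ be a hyperbolic quadratic form on $V=\F_2^6$ with polar form $B,$ and let $Q(r)=1$. Define $xy=B(x,r)B(y,r)r$. Each map $y\mapsto y+xy$ is the identity or the reflection in $r$. So the maps $y\mapsto x+y+xy$ form a regular subgroup $\Z_4\times\Z_2^4$ of $V\rtimes\mathrm{O}^+(6,2)$.

Now let $W=\F_2^6$ and $V=\Lambda^2W,$ and let $\iota:V\to W$ be contraction with a nonzero linear form $\varphi$. Define $xy=\iota(x)\wedge\iota(y)$. Then $V^2\ne 0=V^3$ and $x^2=0$ for all $x,$ and $y\mapsto y+xy$ is induced by the map $w\mapsto w+\varphi(w)\iota(x)$. This gives a regular subgroup $\Z_2^{15}$ of $V\rtimes\mathrm{SL}(6,2)$ which is not the translation group.

These two affine groups are primitive and not $2$-transitive. Their smallest nontrivial subdegrees, $28$ and $651,$ exceed the valencies of the graphs $H(l,m)$ with $l\ge 2$ on $2^6$ and $2^{15}$ vertices, respectively. So neither preserves a product structure.
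\end{rem}

\begin{rem}\label{R2}
Most elementary abelian groups are known not to be B-groups. The group $\Z_p^d$ is factorizable if $p$ is odd and $d\ge 2,$ or if $p=2$ and $d$ is composite. For odd $p,$ the regular group $\Z_p$ is itself primitive and not $2$-transitive. If $d$ is a prime and $2^d-1$ is composite, then a proper nontrivial subgroup of a Singer cycle is irreducible, so $\Z_2^d$ is not a B-group. Hence Theorem~\ref{T-main} completes the classification of the abelian B-groups, apart from the groups $\Z_2^d$ for which $2^d-1$ is a Mersenne prime. By Lemmas~\ref{L1} and~\ref{L2}, such a group is a B-group if and only if every irreducible subgroup of $\gl(d,2)$ is transitive on the nonzero vectors. This is a separate problem, posed and partly solved in \cite[Section~7]{Wil}, and we do not settle it here.
\end{rem}

\end{document}
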